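# Optimal Approximation of Diagonal Unitaries over the Clifford+T Basis with One Clean Ancilla

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the worst-case $T$-count of an $n$-qubit diagonal unitary whose diagonal consists of $k$ constant blocks. Let $\varepsilon$ be the precision, $L=\log_2(1/\varepsilon)$ and $D=k(\log_2(2^n/k)+L)$. With one clean ancilla and any number $a\ge0$ of further ancillas, the $T$-count is
$$\Theta\Big(n+L+\sqrt D+\frac{D}{n+a}\Big).$$
The upper bound uses no measurements, and the $a$ ancillas may be in an arbitrary state. The lower bound allows clean ancillas, measurements, randomness and feedforward. With a single ancilla, the $O(k(L+n^2))$ cost of Welch, Bocharov and Svore drops to $O(n+L+k+kL/n)$. For $k=2^n$, we attain the optimal count of Gosset, Kothari and Wu with only one clean qubit, and extend it to every ancilla budget.

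## 1 Introduction

Diagonal unitaries describe potentials in quantum simulation and oracles in quantum search. On a fault-tolerant device they must be approximated over a discrete basis, usually Clifford+$T$. The number of $T$ gates and the number of ancillas are then the main costs. In this work we find the optimal tradeoff between the two for diagonals made of $k$ constant blocks. Throughout, logarithms are binary and $L=\log(1/\varepsilon)$.

The Walsh expansion [2] writes an arbitrary diagonal as a product of $2^n$ rotations. Welch, Bocharov and Svore [1] showed that $k-1$ rotations suffice for $k$ blocks. Each rotation acts on one ancilla, between two comparisons of the input with a block boundary. The resulting $T$-count is $O(k(L+n^2))$.

Later methods trade $T$ gates for workspace. Low, Kliuchnikov and Schaeffer [3] read an entry of an $s$-bit table with $O(\sqrt s)$ $T$ gates. Gosset, Kothari and Wu [4] used this to obtain the optimal count $\Theta(\sqrt{2^nL}+L)$ for arbitrary diagonals with unlimited clean ancillas. Li et al. [5] found the optimal count for sparse tables. Berry et al. [6] found it for general unitaries, and proved a lower bound on the product of width and $T$-count. For $k$ blocks, one can run a binary search with the lookups of [3] and then apply [4] to the block index. This costs $O(n\log k+L+\sqrt{k(n+L)})$, given enough clean workspace.

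Three difficulties remain. First, the rotation methods of [3,4] hold a description of the current rotation in $\Theta(L)$ clean qubits. Second, the block must be located at optimal cost and with almost no workspace. The hashing of [5] tests membership in a set and does not give the position of an input among the boundaries. Third, counting distinguishable unitaries does not give a lower bound for randomized circuits. For example, the $n$-qubit Toffoli gate costs only $O(L)$ with randomness [7], and at constant error the locations of the entries of a sparse table cost nothing [5].

We address the first difficulty by running a small clean computation in the *coefficients* of anticommuting operators on dirty qubits. For the second, we convert the input into a block label in place. For the third, we show that block boundaries are expensive even for adaptive circuits at constant error. In particular, a single boundary can require $\Omega(n)$ $T$ gates. A linear bound for comparing two registers was proved in [7] for mixtures of unitary circuits.

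Section 2 gives the definitions and the main theorem, and Section 3 illustrates the rotation technique. Section 4 contains the algorithm, and Section 5 proves that it is optimal.

## 2 Phase Blocks and Labellers

We identify bit strings with integers, most significant bit first. We write $[E]\in\{0,1\}$ for the truth value of $E$, and put $\omega=e^{\mathrm i\pi/4}$. As in [1], we consider operators
$$U=\sum_{x=0}^{2^n-1}\phi(x)\,|x\rangle\langle x|,\qquad |\phi(x)|=1,$$
where $\{0,\dots,2^n-1\}$ is divided into at most $k$ intervals, the *blocks*, and $\phi$ is constant on each. We call $U$ a *$k$-block unitary*.

A *clean* qubit starts in $|0\rangle$. A *borrowed* (dirty) qubit starts in an arbitrary state and must be restored. The *cost* of a unitary circuit is its $T$-count.

An *adaptive* circuit may also measure and reset qubits, and choose its gates according to earlier outcomes and random bits. Its ancillas are clean and are discarded at the end. Its cost is the expected $T$-count, maximized over input states. Its error is half the diamond-norm distance from the target channel.

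**Theorem 1.** *Let $n\ge1$, $2\le k\le2^n$, $a\ge0$ and $0<\varepsilon\le2^{-10}$. Put*
$$D=k\big(\log(2^n/k)+L\big),\qquad \tau=n+L+\sqrt D+\frac D{n+a}.$$

*(a) Every $k$-block unitary $U$ has a unitary Clifford+$T$ circuit $C$ on $n+1+a$ qubits, of cost $O(\tau)$, such that*
$$\big\|(C-U\otimes I\otimes I)\,(I\otimes|0\rangle\otimes I)\big\|\le\varepsilon .$$

*(b) For some $k$-block unitary, every adaptive circuit on $n+1+a$ qubits with error at most $\varepsilon$ has cost $\Omega(\tau)$.*

*The implied constants are absolute.*

The following object takes the place of the cascaded entanglers of [1].

**Definition.** A *labeller* for a partition into at most $k$ intervals is a classical reversible circuit that permutes the basis states of the input and $O(1)$ helper qubits, and acts as the identity on all qubits it borrows. If the helpers start at zero, then afterwards a fixed set of $\log k+O(1)$ input or helper qubits, the *label*, determines the interval that contained the input.

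A labeller may overwrite its input, and several labels may name the same interval.

We use three known facts.

1. A NOT with $r$ controls costs $O(r)$ with one borrowed qubit [9].
2. For every $\theta$ there is a word of length $O(L)$ in $H$ and $T$ within $\varepsilon$ of $e^{\mathrm i\theta Z}$ in operator norm ([10]; see [4, Lemma 2.3]).
3. *Oblivious amplitude amplification* [11]. Let $A$ be unitary, let $\Pi$ be a projector, and put $\Delta=2\Pi-I$. If $\Pi A\Pi=(\sin\vartheta)W$ with $W$ unitary on the range of $\Pi$, then
$$\Pi\,(-A\Delta A^\dagger\Delta)^pA\,\Pi=\sin((2p+1)\vartheta)\,W. \tag{1}$$

## 3 A Motivating Example

Take $k=n$ and $\varepsilon=2^{-n}$. The bound of [1] is $O(n^3)$, and binary search with clean workspace gives $O(n\log n)$. Theorem 1 gives $\Theta(n)$ with one ancilla. The circuit must therefore apply one of $n$ phases, each specified by $n$ bits, although it has nowhere to write those bits.

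To see how this is possible, consider the unit vector
$$g=\big(2^{-1/2},\,2^{-2/2},\,\dots,\,2^{-(r-1)/2},\,2^{-(r-1)/2}\big)\in\mathbb R^r. \tag{2}$$
The subset sums of the $g_i^2$ are all the multiples of $2^{1-r}$ in $[0,1]$. Hence the sums $\sum_i\sigma_ig_i^2$ with $\sigma_i=\pm1$ are all the multiples of $2^{2-r}$ in $[-1,1]$.

Let $\gamma_1,\dots,\gamma_r$ be pairwise anticommuting Pauli operators on borrowed qubits. The operators $A=\sum_i g_i\gamma_i$ and $A'=\sum_i\sigma_ig_i\gamma_i$ are unitary, and
$$\tfrac12(AA'+A'A)=\Big(\sum_i\sigma_ig_i^2\Big)I .$$
Thus a number with about $r$ bits appears as a scalar, whatever the state of the borrowed qubits. The operator $A$ costs $O(r)$, since $g$ arises from a basis vector by $r-1$ plane rotations through $\pi/4$. The signs $\sigma_i$ are set by conjugation with a Pauli operator, which a table lookup can apply to dirty qubits.

Section 4.3 turns this idea into an exact simulation of Clifford+$T$ words. It builds on Majorana sums as used in [13], geometric weights as used in [14], and the correspondence between matchgate circuits and computation in logarithmic space [12].

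## 4 The Decomposition Algorithm

We first assume that $O(1)$ clean qubits and $w\ge n/20$ borrowed qubits are available. Section 4.4 removes both assumptions. We take $n$ larger than a suitable absolute constant, and all addresses and compared strings have length $O(n)$. Put
$$Q(s)=\sqrt s+s/w .$$

> **Algorithm 1. Decomposition with a labeller**
>
> **Require:** a $k$-block unitary $U$ and a precision $\varepsilon$.
> 1. $R\gets$ a labeller for the blocks of $U$.
> 2. For each label $j$, let $e^{\mathrm i\theta_j}$ be the phase of its block.
> 3. $W_j\gets$ a word in $H,T$ approximating $e^{\mathrm i\theta_jZ}$.
> 4. $\Gamma\gets$ a circuit that represents $W_j$ when the label is $j$.
> 5. $M\gets X_1\Gamma X_1\Gamma^\dagger$.
> 6. **return** $R^\dagger MR$.

Line 1 is developed in Sections 4.1 and 4.2. Lines 3–5 are explained in Section 4.3. They produce a circuit $M$ that approximates $e^{\mathrm i\theta_jZ}$ on a target qubit, here numbered 1. With this qubit in $|0\rangle$, the circuit of Line 6 approximates $U$.

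### 4.1 Lookups and Comparisons

The first lemma is the dirty-qubit lookup of [3], combined with iteration over addresses using dirty qubits (cf. [16]). We include a proof because we need a version with no clean workspace.

**Lemma 2.** *For $F:\{0,1\}^\kappa\to\{0,1\}^m$, the map $|j,y\rangle\mapsto|j,y\oplus F(j)\rangle$ costs $O(Q(2^\kappa m))$ and borrows at most $w/2$ qubits.*

**Proof:** We first obtain cost $O(2^\kappa)$ with $O(\log n)$ borrowed qubits. Write $j=(j',j'')$ with $|j''|=s=\lceil\log(\kappa+1)\rceil$, and borrow $z_0,\dots,z_s$. For a value $\alpha$ of $j'$ and a string $p$ of length $i\le s$, define a circuit $S_\alpha(p)$ recursively.

- If $i=s$, it adds $z_sF(\alpha,p)$ to $y$ by CNOT gates.
- If $i<s$, then for $b=0,1$ it adds $z_i[j''_{i+1}=b]$ to $z_{i+1}$, runs $S_\alpha(pb)$, and undoes the addition.

By induction, $S_\alpha(p)$ restores all the $z$'s and adds to $y$ a linear function of $z_i,\dots,z_s$. The coefficient of $z_i$ is $F(\alpha,pj''_{i+1}\cdots j''_s)$. Now run twice the sequence "$S_\alpha(\emptyset)$; add $[j'=\alpha]$ to $z_0$". This adds $[j'=\alpha]F(j)$ to $y$ at cost $O(2^s+\kappa)=O(2^s)$. Doing so for every $\alpha$ costs $O(2^\kappa)$.

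Let $\rho=\min\{\sqrt{2^\kappa/m},\,w/(4m)\}$. If $\rho<1$, then $2^\kappa=O(Q(2^\kappa m))$ and we are done. Otherwise choose $\sigma$ with $\rho/2<2^\sigma\le\rho$, and write $j=(j_1,j_2)$ with $|j_2|=\sigma$. Borrow $m$-bit registers $Y_p$ for $p\in\{0,1\}^\sigma$. Run twice the sequence "add $Y_{j_2}$ to $y$; add $F(j_1,p)$ to $Y_p$ for all $p$". This adds $F(j)$ to $y$ and restores every $Y_p$. The first step costs $O(2^\sigma m)$, using a tree of controlled swaps. The second costs $O(2^{\kappa-\sigma})$ by the first part of the proof. $\square$

**Lemma 3.** *Given $\ell$-bit integers $s_j$ for $j\in\{0,1\}^\kappa$, the map $|j,r,b\rangle\mapsto|j,r,b\oplus[r<s_j]\rangle$ costs $O(\ell+Q(2^\kappa\ell))$ and needs no clean qubit.*

**Proof:** Replace $r$ by $e=r\oplus s_j$, to be undone at the end. Then $[r<s_j]$ is the bit of $s_j$ at the position of the first 1 of $e$, or zero if $e=0$.

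Divide the positions into $O(1)$ consecutive pieces of length at most $w/4$. For one piece, borrow a qubit $y_i$ for each of its positions, and one more qubit $z$. Going from the last position to the first, swap $z$ with $y_i$ if $e_i=1$. Add $z$ to $b$ if $e$ vanishes on all earlier pieces, and then undo the swaps. Call this circuit $E$; it costs $O(\ell)$.

If the first 1 of $e$ lies at position $i$ of this piece, $E$ adds $y_i$ to $b$. Otherwise it adds a value independent of $y$. Run twice the sequence "$E$; add this piece of $s_j$ to $y$". This adds $s_{j,i}$ to $b$ in the first case and zero in the second. Repeating for every piece completes the comparison. $\square$

### 4.2 Construction of Labellers

We begin with a binary search that erases one input bit for each label bit it produces.

**Lemma 4.** *Let $1\le k\le2^\ell$ and $\kappa=\lceil\log k\rceil$. A partition of $\{0,1\}^\ell$ into at most $k$ intervals has a labeller with two helpers and cost*
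$$O\big(\ell\log(2k)+Q(k\log(2^{\ell+1}/k))\big).$$
*It leaves a $(\kappa+1)$-bit label, the residue $x\bmod2^{\ell-\kappa}$, and one zero qubit.*

**Proof:** Put $\lambda=\ell-\kappa$, and cut the intervals further at all multiples of $2^\lambda$. After appending empty intervals, we have $2^{\kappa+1}$ consecutive intervals of length at most $2^\lambda$. Number them in order by $(\kappa+1)$-bit strings. For a string $p$, let $J_p$ be the union of those whose number begins with $p$. It is an interval of length at most $2^{\ell+1-|p|}$.

After $i$ rounds, the $\ell+2$ qubits will hold:

- the $i$-bit string $p$ with $x\in J_p$;
- the residue $r=x\bmod2^m$, where $m=\ell+1-i$;
- one zero qubit.

This holds for $i=0$. Each round has two steps.

First we compute $b=[x\in J_{p1}]$ into the zero qubit. Reduction modulo $2^m$ is injective on $J_p$ and maps $J_{p1}$ to a cyclic interval. Hence
$$b=[r<\alpha_p]\oplus[r<\beta_p]\oplus\delta_p$$
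for suitable $m$-bit constants $\alpha_p,\beta_p$ and a bit $\delta_p$.

Then we erase the top bit of $r$. Let $s$ be the left endpoint of $J_{pb}$, and let $r'=x\bmod2^{m-1}$. Since $0\le x-s<2^{m-1}$,
$$\lfloor x/2^{m-1}\rfloor=\lfloor s/2^{m-1}\rfloor+[\,r'<s\bmod2^{m-1}\,].$$
The top bit of $r$ is the parity of this number. It is therefore erased by one comparison and one lookup, both addressed by $pb$.

We perform rounds $i=0,\dots,\kappa$. With $h=\kappa-i$, round $i$ uses $O(1)$ comparisons and lookups, on tables of at most $2^{\kappa+1}(\lambda+1)(h+1)2^{-h}$ bits. Both $(h+1)2^{-h}$ and its square root are summable over $h$. Lemmas 2 and 3 give the stated cost. $\square$

The term $\ell\log(2k)$ is too large when there are few blocks. We remove it by shortening the strings. The next lemma adapts blind trie search [17] and the hashing of chunks in signature sort [18].

**Lemma 5.** *Let $F$ map strings of length $\ell\le n$ to strings of length $O(\log n)$. Suppose its domain is divided into $k=O(n^3)$ intervals on which $F$ is constant. With $O(\log^2n)$ clean qubits, $F(x)$ can be written into some of them at cost $O(n+Q(kn))$. The input and the other clean qubits may be left altered.*

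**Proof:** Let $c=\lceil\log n\rceil$. Pad the input with fewer than $c$ leading zeros, extending the last interval, so that it consists of $c$ equal chunks $x_1,\dots,x_c$. Let $b_1,\dots,b_k$ be the left endpoints of the intervals. They contain at most $kc$ distinct chunks. By a union bound, some $\mathbb F_2$-linear map $h$ to $\lceil2\log(kc)\rceil$ bits is injective on these chunks. Write $\hat x=(h(x_1),\dots,h(x_c))$.

*Step 1.* Compute $\hat x$ into clean qubits by CNOT gates. Let $j$ be the least index for which $\hat b_j$ shares the most leading chunks with $\hat x$. This index depends only on which of the at most $kc$ chunk prefixes of the $\hat b_i$ are prefixes of $\hat x$. As a function of $\hat x$, it is thus constant on each of at most $2kc+1$ intervals. Lemma 4 and a lookup compute $j$ at cost $O(\log^3n+Q(k\log^3n))$.

Among all endpoints, $b_j$ also shares the most leading chunks with $x$. Indeed, suppose $b_i$ agrees with $x$ on the first $r$ chunks. Then $\hat b_i$, and hence $\hat b_j$, agrees with $\hat x$ on those chunks. By injectivity, $b_j$ agrees with $b_i$ on them, and so with $x$.

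*Step 2.* Add $b_j$ to $x$ bitwise, record in $c$ clean qubits which chunks vanish, and restore $x$. Compute the number $r$ of leading chunks on which $x$ and $b_j$ agree, capped at $c-1$. List the distinct prefixes of endpoints that have between $0$ and $c-1$ chunks; there are at most $kc$. A lookup on $(j,r)$ gives the position $p$ of $x_1\cdots x_r$ in this list. Controlled swaps move $x_{r+1}$ to a fixed location. This step costs $O(n+Q(kn))$.

*Step 3.* Let $\tilde x=x_1\cdots x_{r+1}0\cdots0$. If $r=c-1$, then $\tilde x=x$. Otherwise no endpoint begins with $x_1\cdots x_{r+1}$. In both cases $F(x)=F(\tilde x)$, which is a function of $(p,x_{r+1})$.

For fixed $p$, this function changes value at most once for each endpoint having prefix number $p$. Each endpoint has $c$ listed prefixes, so the function is constant on each of $O(kc)$ intervals. Its argument has $O(n/c)$ bits. Lemma 4 and a lookup evaluate it at cost $O((n/c)\log n+Q(kc\cdot n/c))=O(n+Q(kn))$. $\square$

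To find the clean qubits that Lemma 5 needs, we first label a prefix of the input. Write $x=(u,v)$, and call $u$ *active* if it is a prefix of the left endpoint of a block. The *prefix partition* consists of the active values as singletons and the maximal intervals of inactive values. It has at most $2k$ parts.

**Observation 6.** *Let $j$ be the label of $u$ under a labeller for the prefix partition. The block containing $x$ is a function of $(j,v)$ that is constant on each of $O(k)$ intervals.*

Indeed, if $u$ is inactive, then $j$ alone determines the block. Each active $u$ produces one label of its own, and each endpoint causes at most one change of value as $v$ increases. On labels that never occur we take the function to be constant. There are $O(k)$ labels in all.

**Proposition 7.** *Let $1\le k\le 2^n$. Every partition of $\{0,1\}^n$ into at most $k$ intervals has a labeller of cost $O\big(n+Q(k\log(2^{n+1}/k))\big)$.*

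**Proof:** If $k\ge n^3$, then $n\log(2k)=O(\sqrt k)$, and Lemma 4 suffices.

Otherwise let $u$ be the first $\lceil\log^3n\rceil$ bits, and apply Lemma 4 to the prefix partition. It leaves a label $j$ and a residue register of $\log^3n-O(\log n)$ qubits. If $u$ is active, $j$ determines $u$ and hence the residue. So lookups on $j$ can set a helper flag $f=[u\text{ is active}]$ and clear the residue register whenever $f=1$.

Now treat the residue register as clean, whatever the value of $f$. This is the method of conditionally clean ancillas [15,16]. Copy $j$ into it. Apply Lemma 5 to this copy and $v$, with the function of Observation 6, writing the block number as a $|j|$-bit string. Finally swap the result with $j$ if $f=1$.

If $f=1$, the register of $j$ now holds the block number. If $f=0$, it still holds $j$, which determines the block. Together with $f$ it is therefore a label. Every component acts as the identity on the qubits it borrows, regardless of the other registers. The cost is $O(n+Q(kn))$, and $n=O(\log(2^{n+1}/k))$ in this case. $\square$

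### 4.3 Rotations without Clean Workspace

For $z\in\mathbb C^q$, define the Jordan–Wigner operator on $q$ qubits
$$\gamma(z)=\sum_{i=1}^qZ_1\cdots Z_{i-1}\big((\operatorname{Re}z_i)X_i+(\operatorname{Im}z_i)Y_i\big).$$
The map $\gamma$ is real-linear. Its $2q$ Pauli terms anticommute, so $\gamma(z)^2=\|z\|^2I$. With $e_1,\dots,e_q$ the standard basis, we have
$$\|\gamma(z)\|=\|z\|,\qquad\gamma(e_1)=X_1,\qquad X_1\gamma(e^{\mathrm i\theta}e_1)=e^{\mathrm i\theta Z_1}. \tag{3}$$

We say that a $q$-qubit unitary $\Gamma$ *represents* a $q\times q$ unitary $V$ if $\Gamma\gamma(z)\Gamma^\dagger=\gamma(Vz)$ for all $z$. This relation respects products and inverses. There are two standard cases, both checked by direct calculation.

- The gate $\bigotimes_i\operatorname{diag}(1,\zeta_i)$ represents $\operatorname{diag}(\zeta_1,\dots,\zeta_q)$.
- The gate $1\oplus A\oplus\det A$ on two adjacent qubits, in the basis $|00\rangle,|10\rangle,|01\rangle,|11\rangle$, represents $A\in U(2)$ on the corresponding two coordinates.

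For $A=X$ the second gate is Clifford, so all permutations of coordinates are free. For $A=H$ it is a controlled Hadamard up to Clifford gates, and costs $O(1)$. Multiplying one coordinate by a power of $\omega$ also costs $O(1)$.

Let $j\in\{0,1\}^\kappa$ be held in an address register. A $j$-dependent diagonal matrix of signs is represented by a $j$-dependent product of $Z$ gates. This is a lookup conjugated by Hadamards, so it costs $O(Q(2^\kappa q))$.

Call a family of matrices $(V_j)$ *cheap* if it is a product, in a fixed order, of:

- $O(1)$ sign matrices that may depend on $j$;
- fixed permutation matrices;
- $O(q)$ fixed two-coordinate Hadamards and one-coordinate powers of $\omega$.

A cheap family is represented by a circuit $\sum_j|j\rangle\langle j|\otimes\Gamma_j$ of cost $O(q+Q(2^\kappa q))$. Inverses, and products or direct sums of $O(1)$ cheap families, are cheap.

**Lemma 8.** *Let $W_j$ be words of length at most $m$ in $H$ and $T$, and let $q=64(m+103)$. There is a cheap family $(V_j)$ such that $V_j$ preserves $E=\operatorname{span}(e_1,e_2)$ and acts on it exactly as $W_j$.*

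**Proof:** We suppress $j$. Since $1/\sqrt2=(\omega-\omega^3)/2$, the entries of $W$ lie in $2^{-m}\mathbb Z[\omega]$. Hence
$$W=\sum_{P\in\{I,X,Y,Z\}}\ \sum_{l=0}^3c_{P,l}\,\omega^lP,\qquad c_{P,l}\in2^{-m-1}\mathbb Z .$$
The number $c_{P,l}$ is the average of the four Galois conjugates of $\omega^{-l}\operatorname{tr}(PW)/2$. Galois automorphisms of $\mathbb Q(\omega)$ commute with complex conjugation, so they map unitaries to unitaries. Therefore $|c_{P,l}|\le1$.

Put $r=m+103$. We work first in $\mathbb C^2\otimes\mathbb C^{16}\otimes\mathbb C^r$, which has dimension $q/2$. Order the coordinates so that $E=\mathbb C^2\otimes|0\rangle\otimes|0\rangle$, and let $\Pi$ project onto $E$.

Let $B$ map $|0\rangle\otimes|0\rangle$ in the last two factors to the uniform unit vector tensored with the vector $g$ of (2). It can be taken to be a product of $O(q)$ two-coordinate Hadamards. Index $\mathbb C^{16}$ by the pairs $(P,l)$, and let
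$$S=\sum_{P,l}\omega^lP\otimes|P,l\rangle\langle P,l|\otimes I .$$
This is a permutation matrix times a diagonal matrix of powers of $\omega$.

Fix $\rho\in2^{-100}\mathbb Z\cap[0,1]$. Each $\rho c_{P,l}$ is a multiple of $2^{2-r}$ in $[-1,1]$. By Section 3, it equals $\sum_i\sigma_{P,l,i}\,g_i^2$ for some signs $\sigma_{P,l,i}$. Let $\Sigma$ be the diagonal matrix of these signs on the last two factors. Only $\Sigma$ depends on $j$, so $A_\rho=B^\dagger S\Sigma B$ is cheap, and
$$\Pi A_\rho\Pi=\rho W/16 .$$

It remains to raise the coefficient to exactly 1. Let $\vartheta=\arcsin(1/16)$ and $\beta=\sin25\vartheta$. As $1.5<25\vartheta<1.6$, we have $15/16<\beta\le1$. Also $\beta\in2^{-100}\mathbb Z$, since $\sin 25\vartheta$ is an integer polynomial of degree 25 in $\sin\vartheta$.

Applying (1) to $A_1$ with $p=12$ gives a cheap $A'$ with $\Pi A'\Pi=\beta W$. The family $A''=A_{16(1-\beta)}$ has $\Pi A''\Pi=(1-\beta)W$. On the doubled space $\mathbb C^q$, the cheap family
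$$(H\otimes I)(A'\oplus A'')(H\otimes I)$$
therefore has block $W/2$ on $E$. One more application of (1), with angle $\pi/6$ and $p=1$, gives a cheap $V$ with $\Pi V\Pi=W$. Since $V$ and $W$ are unitary, $V$ preserves $E$. $\square$

**Proposition 9.** *Given angles $\theta_j$ for $j\in\{0,1\}^\kappa$, there is a circuit $M$ of cost $O(L+Q(2^\kappa L))$ that equals $\sum_j|j\rangle\langle j|\otimes G_j$ on the address and two target qubits, and is exactly the identity on all borrowed qubits. It satisfies*
$$\|G_j-e^{\mathrm i\theta_jZ}\otimes I\|\le\varepsilon,\qquad G_j=I\ \text{ whenever }\theta_j=0 .$$

**Proof:** Choose words $W_j$ of length $O(L)$ within $\varepsilon$ of $e^{\mathrm i\theta_jZ}$, taking the empty word if $\theta_j=0$. Put $m=\min\{\lceil L\rceil,\lfloor w/256\rfloor\}$. Then $q=64(m+103)\le w/2$, which leaves $w/2$ borrowed qubits for lookups.

Cut all the words into the same number $O(L/m)$ of segments of length at most $m$, and apply Lemma 8 to each segment. Let qubits 1 and 2 be the targets, and borrow qubits $3,\dots,q$. The product is a circuit $\Gamma=\sum_j|j\rangle\langle j|\otimes\Gamma_j$, where $\Gamma_j$ represents a matrix acting as $W_j$ on $E$.

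On address $j$, the circuit $M=X_1\Gamma X_1\Gamma^\dagger$ equals
$$G_j=X_1\,\gamma(W_je_1).$$
This operator acts only on qubits 1 and 2, because $W_je_1\in E$. It is the identity if $W_j=I$. By (3), its distance from $e^{\mathrm i\theta_jZ_1}$ is $\|W_je_1-e^{\mathrm i\theta_j}e_1\|\le\varepsilon$.

The cost is
$$O\Big(\frac Lm\big(m+Q(2^\kappa m)\big)\Big)=O\Big(L+L\sqrt{2^\kappa/m}+\frac{2^\kappa L}w\Big).$$
If $m=\lceil L\rceil$, the middle term is $O(\sqrt{2^\kappa L})$. Otherwise $m=\Theta(w)$, and the middle term is at most $L+2^\kappa L/m=O(L+2^\kappa L/w)$. $\square$

### 4.4 Reduction to One Clean Ancilla

**Lemma 10.** *There is an absolute constant $c_0$ with the following property. For every $k$-block unitary $U$ and every $a\ge0$, there is a circuit of cost $O(\tau)$ on the data, a control qubit $f$, $c_0$ helpers and $a$ borrowed qubits, such that:*

1. *if $f=0$, it is exactly the identity, whatever the helpers hold;*
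2. *if $f=1$ and the helpers are zero, it acts within $\varepsilon$ of $U\otimes I$.*

**Proof:** The circuit is a product of factors $R^\dagger MR$, with $M$ from Proposition 9. Two helpers are reserved as the targets of $M$, and $R$ touches neither them nor $f$. We include $f$ in the address of $M$ and set every angle with $f=0$ to zero. This gives property 1. For property 2 and the cost, there are three cases.

*Case $a\ge n$.* Take $w=a$ and use Algorithm 1. There are $O(k)$ labels, so Propositions 7 and 9 give cost $O(n+L+Q(D))=O(\tau)$.

*Case $a<n$ and $k\le2^{n/4}$.* Split $x=(u,v)$ into halves. Label $u$ for the prefix partition, borrowing $v$. The label $j$ has at most $n/4+O(1)$ bits, so at least $n/5$ qubits of the first half lie outside it. Borrow these to label $(j,v)$ for the partition of Observation 6. The two labellers together form $R$, and $M$ borrows the same qubits as the second one. Here $w=\Theta(n)$ and $k(n+L)=O(D)$, so the cost is $O(\tau)$.

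*Case $a<n$ and $k>2^{n/4}$.* Let $u$ be the first $s=\lfloor n/10\rfloor$ bits and $v$ the rest. We use one factor for each value $\alpha$ of $u$. In it, $R$ computes a helper flag $[u=\alpha]$ and labels $v$ for the $k_\alpha$ blocks of $\phi(\alpha,\cdot)$. The flag joins the address of $M$, and all angles with flag zero vanish. The labeller and $M$ both borrow the qubits of $u$.

For each input $x$, at most one factor acts nontrivially, and it changes only the two targets. The errors therefore do not accumulate.

For the cost, put $D_\alpha=k_\alpha(\log(2^{n-s}/k_\alpha)+L)$. Since $\sqrt{D_\alpha}\le n+D_\alpha/n$, each factor costs $O(n+L+D_\alpha/n)$. The inequality $y\log(z/y)\le z$, with $y=k_\alpha$ and $z=k/2^s$, gives
$$D_\alpha\le k_\alpha\big(\log(2^n/k)+L\big)+k/2^s .$$
As $\sum_\alpha k_\alpha\le k+2^s\le2k$, we obtain $\sum_\alpha D_\alpha=O(D)$. Finally, $2^s(n+L)=O(kL/n)$ because $k>2^{n/4}$. The total cost is $O(D/n)=O(\tau)$. $\square$

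**Proof of Theorem 1(a):** If $n$ is bounded by a constant, the Walsh expansion has $O(1)$ rotations and costs $O(L)$. The global phase is applied as a rotation of the clean ancilla.

Otherwise let $u$ be the first $c_0$ data qubits, and let $f$ be the clean ancilla. For each value $\alpha$ of $u$, do the following.

1. Add $[u=\alpha]$ to $f$, and add $\alpha$ to $u$ bitwise.
2. Apply Lemma 10 to the diagonal $\phi(\alpha,\cdot)$ on the remaining data, with precision $2^{-c_0}\varepsilon$ and with $u$ as the helpers.
3. Undo step 1.

Suppose $f$ starts at zero. If $u\ne\alpha$, this sequence is exactly the identity. If $u=\alpha$, the helpers are zero in step 2. So the sequence is within $2^{-c_0}\varepsilon$ of the operator that applies $U$ when $u=\alpha$ and the identity otherwise. These ideal operators preserve $f=0$, and their product is $U$. By the triangle inequality the total error is at most $\varepsilon$. The cost is $2^{c_0}\cdot O(\tau)=O(\tau)$. $\square$

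The same construction loads piecewise-constant data exactly.

**Corollary 11.** *Suppose $\{0,1\}^n$ is divided into $k$ intervals on which $F:\{0,1\}^n\to\{0,1\}^m$ is constant, and put $D'=k(\log(2^n/k)+m)$. With one clean and $a\ge0$ borrowed ancillas, the map $|x,y\rangle\mapsto|x,y\oplus F(x)\rangle$ has an exact circuit of cost $O(n+\sqrt{D'}+D'/(n+a))$.*

**Proof:** In the last two proofs, replace $M$ by the lookup of Lemma 2, with zero entries in place of zero angles. For bounded $n$, treat each address separately at cost $O(1)$. $\square$

A table with $s$ nonzero entries has at most $2s+1$ constant intervals. Corollary 11 thus gives the square-root bound of [5] for exact sparse lookup with only one clean ancilla.

## 5 Evaluation of Optimality

We now prove Theorem 1(b). Selecting one branch of an adaptive circuit and counting such branches follows [4,8], and a count limited by the width appears in [6]. The further ingredient is to choose the input distribution according to the target, so that it concentrates near the block boundaries.

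### 5.1 Branches of Adaptive Circuits

Let $\psi$ be a nonzero vector on $r$ qubits, and let $\operatorname{Stab}\psi$ be the group of signed Pauli operators fixing it. Its *stabilizer nullity* [8] is $\nu(\psi)=r-\log|\operatorname{Stab}\psi|\ge0$. Clifford gates and added qubits in $|0\rangle$ leave $\nu$ unchanged, and a $T$ gate raises it by at most 1.

A Pauli projection $(I+P)/2$ with nonzero result is of one of three types.

- **(I)** $P\in\operatorname{Stab}\psi$. The vector is unchanged.
- **(II)** $P$ anticommutes with some $S\in\operatorname{Stab}\psi$. Up to a scalar, the projection acts on $\psi$ as the Clifford unitary $(I+PS)/\sqrt2$.
- **(III)** Neither holds. The stabilizer keeps its elements and gains $P$, so $\nu$ drops by at least 1.

Put $N=n+1+a$. Let $\mathcal V_t$ be the set of nonzero $n$-qubit vectors $d$ such that $d\otimes|0^N\rangle$ can be obtained, up to a scalar, from $|0^{n+N}\rangle$ by Clifford gates, Pauli projections and at most $t$ $T$ gates. Let $\Lambda_t$ be the number of complex lines spanned by members of $\mathcal V_t$.

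**Lemma 12.** *Suppose $U=\operatorname{diag}(\phi)$ has an adaptive circuit on $N$ qubits with error at most $\varepsilon$ and cost at most $\bar t$. Put $t=\lfloor2\bar t\rfloor$. For every probability distribution $\mu$ on $\{0,1\}^n$, some $d\in\mathcal V_t$ satisfies*
$$\mathbb E_{x\sim\mu}|d(x)-\phi(x)|^2\le2\varepsilon. \tag{4}$$

**Proof:** Measure and reset the ancillas at the end. Each history $h$ of gates and outcomes then gives a Kraus operator $K_h$ on the data. Let $d_h(x)=\langle x|K_h|x\rangle$.

Run the circuit on the first half of $\psi=\sum_x\sqrt{\mu(x)}|x,x\rangle$. With norms and inner products of functions taken in $L^2(\mu)$, history $h$ has probability $p_h\ge\|d_h\|^2$. Its output has fidelity $F_h=|\langle\phi,d_h\rangle|^2/p_h$ with $(U\otimes I)\psi$.

The mean of $1-F_h$ is at most $\varepsilon$, and the mean $T$-count is at most $\bar t$. By Markov's inequality, each exceeds twice its bound with probability less than $1/2$. So some history has $1-F_h\le2\varepsilon$ and at most $t$ $T$ gates. The orthogonal projection $d$ of $\phi$ onto the line of $d_h$ is nonzero and satisfies
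$$\|d-\phi\|^2=1-|\langle\phi,d_h\rangle|^2/\|d_h\|^2\le1-F_h .$$

To see that $d_h\in\mathcal V_t$, apply this history to the first half of $\sum_x|x,x\rangle$. Add the second register to the first, and project the first onto zero. The second register then holds $d_h$. $\square$

**Lemma 13.** *Every $d\in\mathcal V_t$ has $\nu(d)\le t$. After rescaling $d$, each of its entries is a sum of at most $2^t$ powers of $\omega$. Moreover,*
$$\log\Lambda_t=O\big((n+t)\min\{n+t,\,N\}\big). \tag{5}$$

**Proof:** The nullity bound follows from the rules above.

Replace each $T$ gate by a CNOT onto a fresh qubit, which is contracted with $\langle0|+\omega\langle1|$ at the end. Before the contractions we have a stabilizer state. Projecting the other $N$ qubits onto zero shows that
$$d(x)\propto\sum_{y\in\{0,1\}^t}\omega^{y_1+\dots+y_t}s(x,y)$$
for a stabilizer state $s$ on $n+t$ qubits. Up to a common factor, the amplitudes of $s$ lie in $\{0,\pm1,\pm\mathrm i\}$. This proves the second claim. It also gives $\log\Lambda_t=O((n+t)^2)$, since there are $2^{O(r^2)}$ stabilizer states on $r$ qubits.

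For the other bound, delete the projections of type I and replace those of type II by Clifford gates. At most $t$ projections of type III remain, because the nullity starts at zero and is never negative. Move all Clifford gates to the end. The line of $d$ is now specified by one Clifford unitary and at most $2t$ Pauli rotations or projections, on $n+N\le2N$ qubits. Hence $\log\Lambda_t=O(N^2+Nt)$, which gives (5) when $N\le n+t$. $\square$

### 5.2 The Lower Bound

**Proof of Theorem 1(b):** Suppose every $k$-block unitary has an adaptive circuit on $N$ qubits with error at most $\varepsilon$ and cost at most $\bar t$. Put $t=\lfloor2\bar t\rfloor$. We apply Lemma 12 to four kinds of target.

*One small phase.* Let $\phi(0)=1$ and $\phi(x)=e^{\mathrm i\theta}$ for $x\ge1$, where $|1-e^{\mathrm i\theta}|=4\sqrt\varepsilon$. Take $\mu$ uniform on $\{0,1\}$. By (4), the errors at these two points sum to less than $3\sqrt\varepsilon$, and $|d(0)|\ge15/16$. Thus
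$$0<|d(0)-d(1)|/|d(0)|<8\sqrt\varepsilon .$$

Rescale $d$ as in Lemma 13, so that $|d(0)|\le2^t$. The difference $\xi=d(0)-d(1)$ is a nonzero element of $\mathbb Z[\omega]$. Its field norm $|\xi|^2|\xi'|^2$ is at least 1, where $\xi'$ is its conjugate under $\omega\mapsto-\omega$. As $|\xi'|\le2^{t+1}$, we have $|\xi|\ge2^{-t-1}$. Hence $2^{-2t-1}<8\sqrt\varepsilon$. Since $L\ge10$,
$$t>L/4-2\ge L/20. \tag{6}$$

*One boundary.* Assume $n\ge3$. For $z\in\{0,1\}^m$, let $f_m(z)=(-1)^{\text{number of leading zeros of }z}$. Put $b=0101\cdots$ and $\phi(x)=f_n(x\oplus b)$. Then $\phi(x)=1$ for $x>b$ and $\phi(x)=-1$ for $x<b$, so there are two blocks. We use the variable $z=x\oplus b$, which does not affect nullity.

To sample $\mu$, choose $p\in\{0,\dots,n-3\}$ uniformly, and then choose a uniform $z$ beginning with $p$ zeros. Take $d$ from Lemma 12, and let $d_p=d(0^p\,\cdot)$, a vector on $n-p$ qubits. Call $p$ *good* if the mean squared error of $d$ on this subcube is at most $4\varepsilon$. At least half of the values of $p$ are good.

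Fix a good $p$ and put $m=n-p-1\ge2$. The halves $d_p(1\,\cdot)$ and $d_p(0\,\cdot)$ have mean squared distance at most $8\varepsilon$ from the constant $(-1)^p$ and from $(-1)^{p+1}f_m$, respectively. Both halves are therefore nonzero, so projecting the first qubit of $d_p$ onto $|0\rangle$ is not of type I.

Suppose this projection were of type II. Then a Pauli operator, times a power of $\mathrm i$, would map the half $d_p(1\,\cdot)$ to the half $d_p(0\,\cdot)$. By the triangle inequality, $f_m$ would have mean squared distance at most $32\varepsilon$ from a function of the form $\chi(z)=\mathrm i^{c}(-1)^{\beta\cdot z}$.

For each $y\in\{0,1\}^{m-2}$, consider the four points $00y,01y,10y,11y$. The product of $\chi$ over them is 1. The product of $f_m$ is $-f_{m-2}(y)$, which equals $-1$ for at least half of all $y$. So $f_m$ and $\chi$ differ on at least $1/8$ of all points, each time by at least $\sqrt2$. Their mean squared distance is at least $1/4>32\varepsilon$, a contradiction.

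The projection is therefore of type III, and $\nu(d_{p+1})\le\nu(d_p)-1$ for every good $p$. Up to the last good index, all the vectors $d_{p+1}$ are nonzero and their nullities never increase. Consequently
$$t\ge\nu(d)\ge(n-2)/2. \tag{7}$$
The bound $t\ge(n-2)/2$ is trivial for $n\le2$.

*Many phases.* Choose $\phi(0),\dots,\phi(k-1)$ independently and uniformly on the unit circle, and extend the last value to the end of the diagonal. Take $\mu$ uniform on $\{0,\dots,k-1\}$. We bound the probability that a fixed line contains a vector satisfying (4).

Fix one $\phi'$ for which it does. For any other such $\phi$, both $\phi$ and $\phi'$ make an angle at most $\arcsin\sqrt{2\varepsilon}$ with the line in $L^2(\mu)$. Hence $|\langle\phi',\phi\rangle|\ge1-4\varepsilon$, so $\mathbb E_\mu|\phi/\phi'-\zeta|^2\le8\varepsilon$ for some phase $\zeta$.

By Markov's inequality, there are $\lceil3k/4\rceil\ge1+k/2$ points at which the ratios $\phi/\phi'$ are pairwise within $2\sqrt{32\varepsilon}$. A uniform point of the circle lies within this distance of a given point with probability at most $\sqrt{32\varepsilon}$. A union bound over sets of points shows that the line serves $\phi$ with probability at most
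$$2^k(32\varepsilon)^{k/4}=2^{-k(L-9)/4}\le2^{-kL/40}.$$
Every $\phi$ is served by some line, so
$$\log\Lambda_t\ge kL/40. \tag{8}$$

*Many boundaries.* We decode the boundaries bit by bit, as in the one-way communication bound for comparison [19]. Let $K=2^\kappa$ be the largest power of two not exceeding $k/2$, and put $\lambda=n-\kappa$. For each $p\in\{0,1\}^\kappa$, choose an arbitrary $s_p\in\{0,1\}^\lambda$. Set $\phi(p,v)=1$ if $v\le s_p$, and $\phi(p,v)=-1$ otherwise. This diagonal has at most $2K\le k$ blocks.

For $1\le l\le\lambda$, consider the input
$$x_{p,l}=(p,\ s_{p,1}\cdots s_{p,l-1}\,1\,0\cdots0).$$
It depends only on the earlier bits of $s_p$, and $\phi(x_{p,l})=1$ exactly when $s_{p,l}=1$. Let $\mu$ be the distribution of $x_{p,l}$ for a uniform pair $(p,l)$, and take $d$ from Lemma 12. By (4), $|d(x_{p,l})-\phi(x_{p,l})|<1/\sqrt2$ for all but a fraction $4\varepsilon\le2^{-8}$ of the pairs.

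Fix in advance a representative $d_0$ of each line. Write $d=cd_0$, and let $\zeta$ be the power of $\mathrm i$ closest in argument to $c$. On every nonexceptional pair, the argument of $\zeta d_0(x_{p,l})/\phi(x_{p,l})$ is less than $\pi/4+\pi/4$ in absolute value. So the sign of $\operatorname{Re}(\zeta d_0(x_{p,l}))$ predicts $s_{p,l}$ correctly.

All the $s_p$ can thus be recovered, one bit at a time, from the line, the number $\zeta$, and the set of pairs on which the prediction fails. By the binary entropy bound, there are at most $2^{K\lambda/2}$ possible sets of failures. Hence $2^{K\lambda}\le4\Lambda_t2^{K\lambda/2}$, and
$$\log\Lambda_t+2\ge K\lambda/2\ge\tfrac18\,k\log(2^n/k). \tag{9}$$

*Conclusion.* By (6) and (7), $n+L=O(t)$. By (5), (8) and (9), we then have $D=O(t\min\{t,N\})$. Thus $t=\Omega(n+L+\sqrt D+D/N)=\Omega(\tau)$. $\square$

The table compares Theorem 1 with the earlier bounds.

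| Setting | Earlier $T$-count | Theorem 1 (one clean ancilla) |
|---|---|---|
| $k$ blocks, one ancilla | $O(k(L+n^2))$ [1] | $\Theta(n+L+D/n)$ |
| $k$ blocks, unlimited ancillas | $O(n\log k+L+\sqrt{k(n+L)})$, from [3,4] with clean workspace | $\Theta(n+L+\sqrt D)$ |
| Arbitrary diagonal | $\Theta(L+\sqrt{2^nL})$ with unlimited clean ancillas [4] | $\Theta(L+\sqrt{2^nL}+2^nL/(n+a))$ for every $a$ |

## 6 Conclusions and Future Work

We have determined the worst-case $T$-count of $k$-block diagonal unitaries as a function of $n$, $k$, the precision and the number of ancillas. For this class, measurements, randomness and the initialization of more than one ancilla improve the worst case by at most a constant factor. With a single ancilla, the entanglement cost falls from the $O(kn^2)$ of [1] to $O(n+k)$, and the rotation cost falls from order $kL$ to $O(n+L+kL/n)$.

The results are asymptotic. Our constants are large, especially in Lemma 8, and we have not minimized the number of Clifford gates. We therefore make no claim of an advantage on small instances. Reducing the constants is a natural next step. Two further questions are whether the last clean ancilla can be removed when the global phase is ignored, and what the optimal one-ancilla cost is when a few distinct phases recur in many separate blocks.
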